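\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mean}{\operatorname{M}}

\begin{document}
\title[Polynomial differences of primes]{Polynomial Differences in Dense Sets of Primes: The Optimal Power of the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an intersective polynomial of degree at least two. We prove that every dense subset of the primes up to $N$ contains two elements differing by $P(r)\ne0$ with $0<r\ll \log N(\log\log N)^4$. The exponent of $\log N$ is best possible. This answers the two-term case of a question of Tao and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

For a set $A$ of primes not exceeding $N$ and a polynomial $P\in\Z[X]$, let
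\begin{equation}\label{1.1}
\mathcal S_P(A,H)=\#\{(p,r):\ 1\le r\le H,\ P(r)\ne0,\ p\in A,\ p+P(r)\in A\}.
\end{equation}
We ask how large $H$ must be to force $\mathcal S_P(A,H)>0$ whenever $|A|\ge\delta\pi(N)$. The sets $A=\{p\le N:p\equiv1\pmod q\}$ show that a result for every $\delta>0$ is possible only if $P$ has a root modulo every positive integer. Such a polynomial is called \emph{intersective}. Every polynomial with $P(0)=0$ is intersective, and the basic example is $P(r)=r^2$.

Furstenberg \cite{Fu} and S\'ark\"ozy \cite{Sa} found square differences in dense sets of integers, and Kamae and Mend\`es France \cite{KM} treated all intersective polynomials. L\^e \cite{Le} proved the corresponding result for dense sets of primes. Tao and Ziegler \cite{TZ1,TZ2} showed that if $P_1(0)=\dots=P_k(0)$, then $A$ contains a progression $a+P_1(r),\dots,a+P_k(r)$ with $0<r<(\log N)^B$. Their exponent $B$ is unspecified, grows rapidly with the degrees, and depends on $\delta$. In \cite{TZ2} they raise the question of its optimal value, and conjecture that it can be taken independent of $\delta$. For $k$-term arithmetic progressions Shao obtained $B=(k-1)2^{k-2}+\epsilon$ in \cite{Sh1} and $B=k2^{k-3}+\epsilon$ in \cite{Sh2}. For nonlinear $P$ we know of no earlier improvement on \cite{TZ2}.

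We determine the optimal exponent when $k=2$: it is $1$, whatever the degree and the density. The linear case follows from the pigeonhole principle, so we assume that the degree is at least two.

\begin{theorem}\label{Theorem1}
Let $P\in\Z[X]$ be intersective of degree $D\ge2$, and let $\delta>0$. There are constants $C,c>0$, depending only on $P$ and $\delta$, such that the following holds for all large $N$. If $A$ is a set of at least $\delta\pi(N)$ primes not exceeding $N$, and
\begin{equation}\label{1.2}
C\log N(\log\log N)^4\le H\le(\log N)^2,
\end{equation}
then
\begin{equation}\label{1.3}
\mathcal S_P(A,H)\ge c\,\frac{HN}{(\log N)^2}.
\end{equation}
\end{theorem}

The order of magnitude in \eqref{1.3} is correct, by \eqref{7.1} below. To see that the range is nearly sharp, let $r_P(p)$ be the least positive integer $r$ for which $P(r)\ne0$ and $p+P(r)$ is prime, with $r_P(p)=\infty$ if there is none.

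\begin{theorem}\label{Theorem2}
Let $P$ be as in Theorem \ref{Theorem1} and let $\epsilon>0$. There are constants $C,c>0$ such that, for large $N$, all but at most $\epsilon\pi(N)$ of the primes $p\le N$ satisfy
\begin{equation}\label{1.4}
c\log N<r_P(p)\le C\log N(\log\log N)^4 .
\end{equation}
\end{theorem}

Thus, for each fixed $D\ge2$ and almost every prime $p$, the first prime value of $r^D+p$ with $r\ge1$ occurs at $r=(\log p)^{1+o(1)}$. The set $A$ of primes satisfying the lower bound in \eqref{1.4} has $\mathcal S_P(A,c\log N)=0$, so the exponent of $\log N$ in \eqref{1.2} cannot be reduced for any $\delta<1$. We have not been able to remove the factor $(\log\log N)^4$, and we prove nothing about progressions with three or more terms.

The difficulty lies in the minor arcs. Parseval's identity for the primes loses a factor $\log N$, so the usual argument needs the normalized Weyl sum to be smaller than $1/\log N$ there. Even with square-root cancellation this requires $H>(\log N)^2$. The following estimate replaces the loss of $\log N$ by a power of $\log\log N$. For $g:\Z\to\R$ of finite support, put $\widehat g(\alpha)=\sum_hg(h)e(h\alpha)$.

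\begin{theorem}\label{Theorem3}
Fix $B\ge3$, and write $L=\log N$ and $\ell=\log\log N$. Let $g:\Z\to\R$ be even and supported on $|h|\le L^B$. Let $a_p,b_p$ be complex numbers of modulus at most $1$, indexed by the primes in $(N^{1/2},N]$. Then
\begin{equation}\label{1.5}
\sum_{p,p'}a_pb_{p'}g(p-p')\ll_B\frac N{L^2}\Big(\ell^3\|\widehat g\|_\infty+\ell^2L^{1/2}\|g\|_2+\ell L\|g\|_\infty\Big).
\end{equation}
\end{theorem}

To prove this we enclose the primes of a short interval in the set obtained by sifting only with primes larger than the length of the interval. Each such prime removes at most one point, and all points are equally likely to be removed. The sifted set can therefore be compared with an ordinary random set, and \eqref{1.5} becomes a statement about the norm of a random submatrix.

In the next section we estimate the moments and the variance of a short divisor sum, and in Section 3 we use these estimates on the major arcs. Theorem \ref{Theorem3} is proved in Section 4. In Section 5 we construct a cosine polynomial whose frequencies are values of $P$, and in Section 6 we prove Theorem \ref{Theorem1}. The last section contains the proof of Theorem \ref{Theorem2}.

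\emph{Notation.} Throughout, $N$ is a large integer, $L=\log N$, $\ell=\log L$, and $p,p'$ are primes. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from the real number $\alpha$ to $\Z$. For a matrix, $\|\cdot\|$ is the operator norm. We write $\omega(d)$ for the number of distinct prime factors of $d$. A statement in square brackets has the value $1$ if it is true and $0$ otherwise. A star on a sum restricts it to reduced residue classes.

\section*{Acknowledgment}

Several ingredients are due to others. Lemma \ref{Lemma2.1} uses the method of Goldston and Y{\i}ld{\i}r{\i}m \cite{GY}, in which a moment of a short divisor sum is written as a multiple integral of an Euler product. We use a smooth cutoff, as in \cite[Appendix D]{GT1}. Variance bounds like Lemma \ref{Lemma2.2} go back to Friedlander \cite{Fr}. Theorem \ref{Theorem3.1} is a short-interval form of a large sieve inequality of Ramar\'e and Ruzsa \cite{RR}, and its proof starts from Gallagher's lemma \cite{Ga}. Sifting by random residue classes is the model for the primes studied in \cite{BFT}. The bound for random submatrices is Tropp's \cite{Tr}. The construction in Section 5 is a quantitative form of that in \cite{KM}, and the lower bound in \eqref{1.4} follows the argument of \cite[Proposition 1]{TZ2}.

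\section{A short divisor sum}

Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$, and let $R=N^{1/10}$. For $2\le v\le L$ let $\Pi$ be the product of the primes in $(v,R]$, and define
\begin{equation}\label{2.1}
\lambda(n)=\sum_{d\mid(n,\Pi)}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big),\qquad \nu(n)=L\lambda(n)^2 .
\end{equation}
Then $\nu\ge0$, and $\nu(p)=L$ for every prime $p>N^{1/2}$. These functions have period $\Pi$, and we write $\Mean$ for the mean value over a period. The implied constants in this section and the next are absolute.

\begin{lemma}\label{Lemma2.1}
We have $\Mean(\nu)\ll\log v$ and $\Mean(\nu^2)\ll L\log v$.
\end{lemma}

\begin{proof}
By Fourier inversion, $\chi(x)=\int_\R\psi(t)e^{-(1+it)x}\,dt$ with $\psi$ rapidly decreasing. Put $s_j=(1+it_j)/\log R$. The Chinese remainder theorem gives, for $k=2$ or $4$,
\begin{equation}\label{2.2}
\Mean(\lambda^k)=\int_{\R^k}\prod_{v<p\le R}\Big(1-\frac1p+\frac1p\prod_{j=1}^k(1-p^{-s_j})\Big)\prod_{j=1}^k\psi(t_j)\,dt_j .
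\end{equation}
Since $|1-p^{-s_j}|\le\min(2,|s_j|\log p)$, the factor at $p$ has modulus at most
\[
\Big(1-\frac1p\Big)\Big(1+\frac{2^k\min(2,|s_1|\log p)}p\Big).
\]
Splitting the sum at $p=R^{1/|1+it_1|}$ and using Mertens' estimates, we find
\[
\sum_{p\le R}\frac{\min(2,|s_1|\log p)}p\ll\log(2+|t_1|).
\]
The Euler product in \eqref{2.2} is therefore $\ll(2+|t_1|)^{O(1)}\log v/\log R$. Hence $\Mean(\lambda^k)\ll L^{-1}\log v$, and both assertions follow.
\end{proof}

For an integer $Y$ with $L^{3/2}\le Y\le N^{1/3}$, let
\begin{equation}\label{2.3}
V_n(\theta)=\frac1Y\sum_{h=1}^Y\nu(n+h)e(h\theta),\qquad \Delta(\theta)=\frac1Y\sum_{h=1}^Ye(h\theta).
\end{equation}

\begin{lemma}\label{Lemma2.2}
Let $\theta=a/q$ be a reduced fraction, where $q$ has no prime factor larger than $v$. Then
\begin{equation}\label{2.4}
\frac1N\sum_{n=1}^N|V_n(\theta)|^2\ll[q=1]\log^2v+q^2\ell^2L^{-1/2}.
\end{equation}
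\end{lemma}

\begin{proof}
On expanding the four divisor sums, we see that the left side differs from $\Mean(|V_n(\theta)|^2)$ by $O(L^2R^4/N)$, which is acceptable. The function $\nu$ is a real linear combination of the functions $[d\mid n]$ with $d\mid\Pi$ and $d\le R^2$. It therefore has an expansion
\[
\nu(n)=\sum_{\substack{d\mid\Pi\\ d\le R^2}}\gamma(d)\sideset{}{^*}\sum_{b\bmod d}e(bn/d)
\]
with real coefficients. By orthogonality, $\gamma(1)=\Mean(\nu)$, $\sum_d\gamma(d)^2\phi(d)=\Mean(\nu^2)$, and
\begin{equation}\label{2.5}
\Mean(|V_n(\theta)|^2)=\sum_d\gamma(d)^2\sideset{}{^*}\sum_{b\bmod d}|\Delta(\theta+b/d)|^2 .
\end{equation}

Suppose that $qd>1$. Since $(q,d)=1$, each point $\theta+b/d$ in \eqref{2.5} is at distance at least $1/(qd)$ from $\Z$. These points are also $1/d$-separated modulo $1$. As $|\Delta(\beta)|\le\min(1,(2Y\|\beta\|)^{-1})$, the inner sum is $\ll d/Y$ if $d\ge Y$, and $\ll(qd/Y)^2$ if $d<Y$. In either case it is
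\[
\ll q^2d/Y\ll q^2\ell\phi(d)/Y.
\]
Thus \eqref{2.5} is $\ll[q=1]\Mean(\nu)^2+q^2\ell\Mean(\nu^2)/Y$, and Lemma \ref{Lemma2.1} completes the proof.
\end{proof}

Let $\pi_n(Y)$ be the number of primes in $(n,n+Y]$ which exceed $N^{1/2}$. Since $L\pi_n(Y)\le YV_n(0)$, the case $v=2$, $q=1$ of \eqref{2.4} gives
\begin{equation}\label{2.6}
\frac1N\sum_{n=1}^N\pi_n(Y)^2\ll\Big(\frac YL\Big)^2 .
\end{equation}

\section{The major arcs}

Let $A$ be any set of primes in $(N^{1/2},N]$. Put $f(n)=L\,[n\in A]$, and define a measure $\sigma$ on $\R/\Z$ by
\begin{equation}\label{3.1}
d\sigma(\alpha)=\frac1N|\widehat f(\alpha)|^2\,d\alpha .
\end{equation}
Then
\begin{equation}\label{3.2}
\int e(h\alpha)\,d\sigma(\alpha)=\frac{L^2}N\,\#\{p\in A:p+h\in A\},
\end{equation}
and in particular the total mass of $\sigma$ is $O(L)$. We show that the mass on a system of major arcs is much smaller, and is governed by the largest prime which divides a denominator.

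\begin{theorem}\label{Theorem3.1}
Let $2\le v\le L$ and $Y=\lceil L^{3/2}\rceil$. Let $\Theta$ be the set of fractions modulo $1$ whose denominators are at most $L^{1/50}$ and have no prime factor larger than $v$. Let $\mathfrak M(v)$ be the set of $\alpha$ within $1/(2Y)$ of a point of $\Theta$. Then
\begin{equation}\label{3.3}
\sigma(\mathfrak M(v))\ll\log v .
\end{equation}
\end{theorem}

\begin{proof}
Let $F_n(\theta)=Y^{-1}\sum_{h=1}^Yf(n+h)e(h\theta)$, which vanishes unless $1\le n\le N$. We have $\sum_nF_n(\theta)e(n\alpha)=\widehat f(\alpha)\Delta(\theta-\alpha)$, and $|\Delta(\beta)|\ge2/\pi$ for $|\beta|\le1/(2Y)$. Parseval's identity now gives
\begin{equation}\label{3.4}
\sigma(\mathfrak M(v))\ll\frac1N\sum_{n=1}^N\sum_{\theta\in\Theta}|F_n(\theta)|^2 .
\end{equation}
For given $n$, choose $c_\theta$ with $\sum_\theta|c_\theta|^2=1$ so that the inner sum equals $|\sum_\theta c_\theta F_n(\theta)|^2$. By Cauchy's inequality and $0\le f\le\nu$,
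\begin{equation}\label{3.5}
\begin{split}
\sum_{\theta\in\Theta}|F_n(\theta)|^2&\le F_n(0)\cdot\frac1Y\sum_{h=1}^Y\nu(n+h)\Big|\sum_{\theta\in\Theta}c_\theta e(h\theta)\Big|^2\\
&\le F_n(0)\Big(V_n(0)+\sum_{\substack{\theta,\theta'\in\Theta\\ \theta\ne\theta'}}|V_n(\theta-\theta')|\Big).
\end{split}
\end{equation}
There are at most $L^{2/25}$ pairs $\theta\ne\theta'$. Each difference has a denominator $q$ with $1<q\le L^{1/25}$ and with no prime factor larger than $v$. By Lemma \ref{Lemma2.2}, the last factor in \eqref{3.5} has root mean square
\[
\ll\log v+L^{2/25}L^{1/25}\ell L^{-1/4}\ll\log v
\]
over $1\le n\le N$. By \eqref{2.6}, the root mean square of $F_n(0)$ is $O(1)$. Another application of Cauchy's inequality proves \eqref{3.3}.
\end{proof}

We also need a lower bound of the same order.

\begin{lemma}\label{Lemma3.2}
Fix $w\ge3$ and let $W=\prod_{p\le w}p$. Let $\mathfrak N$ be the set of $\alpha$ within $1/(10N)$ of a multiple of $1/W$. If $|A|\ge\delta N/(2L)$ and $N$ is large, then
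\begin{equation}\label{3.6}
\sigma(\mathfrak N)\ge\frac{\delta^2}{80}\log w .
\end{equation}
\end{lemma}

\begin{proof}
Let $|\beta|\le1/(10N)$. Then $|\widehat f(\beta)|\ge\widehat f(0)/2\ge\delta N/4$. Since $f$ is supported on integers coprime to $W$, orthogonality and Cauchy's inequality give
\[
\sum_{a\bmod W}\Big|\widehat f\Big(\frac aW+\beta\Big)\Big|^2=W\sideset{}{^*}\sum_{b\bmod W}\Big|\sum_{n\equiv b\ (W)}f(n)e(n\beta)\Big|^2\ge\frac W{\phi(W)}|\widehat f(\beta)|^2 .
\]
We integrate over $\beta$ and use $W/\phi(W)\ge\log w$.
\end{proof}

\section{The bilinear estimate}

In this section we prove Theorem \ref{Theorem3}. Implied constants may depend on $B$. For a matrix $G$ and a set of indices $S$, let $G_S$ be the principal submatrix on $S$. We use the following consequence of \cite[Theorem 1.1]{Tr}.

\begin{lemma}[Tropp]\label{Lemma4.1}
Let $G$ be a Hermitian $y\times y$ matrix whose entries have modulus at most $\mu_\infty$ and whose columns have Euclidean length at most $\mu_2$. Let the random set $S$ contain each index independently with probability $\varrho$. Then, for $q\ge\max(2,2\log y)$,
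\begin{equation}\label{4.1}
\big(\E\|G_S\|^q\big)^{1/q}\ll\varrho\|G\|+(\varrho q)^{1/2}\mu_2+q\mu_\infty,
\end{equation}
with an absolute implied constant.
\end{lemma}

We choose the parameters
\begin{equation}\label{4.2}
Y=\lceil L^B\rceil,\quad y=3Y,\quad m=\lceil\log y\rceil,\quad u=20m^2,\quad z=N^{1/(4u)}.
\end{equation}
Thus $\ell\le m\ll\ell$, and by Mertens' theorem
\begin{equation}\label{4.3}
\rho:=\prod_{y<p\le z}\Big(1-\frac1p\Big)\asymp\frac{\ell^3}L .
\end{equation}
Let $I=\{1,\dots,y\}$, and let $G$ be the real symmetric matrix $(g(x-x'))_{x,x'\in I}$. It is a compression of the operator of convolution with $g$, so $\|G\|\le\|\widehat g\|_\infty$. Let $\mathcal P$ be the product of the primes in $(y,z]$, and put
\[
S_n=\{x\in I:(n+x,\mathcal P)=1\}.
\]
The main step is to prove that
\begin{equation}\label{4.4}
\Big(\frac1N\sum_{n=1}^N\|G_{S_n}\|^{2m}\Big)^{1/(2m)}\ll\mathcal E:=\rho\|\widehat g\|_\infty+(\rho m)^{1/2}\|g\|_2+m\|g\|_\infty .
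\end{equation}

For $S\subset I$ we define
\begin{equation}\label{4.5}
T(S)=\operatorname{tr}G_S^{2m}=\sum_{x_1,\dots,x_{2m}\in I}\big[\{x_1,\dots,x_{2m}\}\subset S\big]\prod_{i=1}^{2m}g(x_i-x_{i+1}),
\end{equation}
where $x_{2m+1}=x_1$. This is the sum of the $2m$-th powers of the singular values of $G_S$. Consequently $T(S)\le T(S')$ whenever $S\subset S'$, and
\begin{equation}\label{4.6}
\|G_S\|^{2m}\le T(S)\le y\|G_S\|^{2m},\qquad T(S)\le(y\|g\|_\infty)^{2m}.
\end{equation}

\emph{Step 1. Passage to a complete period.} Let $S^*$ be the random set $S_n$ with $n$ uniformly distributed modulo $\mathcal P$. Let $U\subset I$ have $t$ elements, where $1\le t\le2m$. The elements of $U$ are distinct modulo every prime $p>y$. Hence, for $d\mid\mathcal P$, the condition $d\mid\prod_{x\in U}(n+x)$ places $n$ in exactly $t^{\omega(d)}$ residue classes modulo $d$. By the Bonferroni inequalities,
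\begin{equation}\label{4.7}
\frac1N\sum_{n=1}^N[U\subset S_n]=\sum_{\substack{d\mid\mathcal P\\ \omega(d)<u}}\frac{\mu(d)t^{\omega(d)}}d+O\Bigg(\sum_{\substack{d\mid\mathcal P\\ \omega(d)=u}}\frac{t^u}d+\frac1N\sum_{\substack{d\mid\mathcal P\\ \omega(d)\le u}}t^{\omega(d)}\Bigg).
\end{equation}
Since $\sum_{y<p\le z}1/p\le\ell\le m$, the first error sum is at most
\[
\frac{(2m^2)^u}{u!}\le\Big(\frac e{10}\Big)^u\le e^{-20m^2}\le y^{-20m}.
\]
The second error term is $\ll(2mz)^u/N\le N^{-1/2}\le y^{-20m}$. The formula \eqref{4.7} holds equally for $\Prob(U\subset S^*)$, without the second error term. The two probabilities therefore differ by $O(y^{-20m})$. There are $y^{2m}$ terms in \eqref{4.5}, and so
\begin{equation}\label{4.8}
\frac1N\sum_{n=1}^NT(S_n)\le\E\,T(S^*)+\|g\|_\infty^{2m}.
\end{equation}

\emph{Step 2. Comparison with independent sampling.} In forming $S^*$, the primes $p\mid\mathcal P$ act independently. Each removes at most one element of $I$, and it removes any given element with probability $1/p$. The law of $S^*$ is thus invariant under all permutations of $I$. It follows that
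\[
\E\,T(S^*)=\sum_{j=0}^y\Prob(|S^*|=j)\,T_j,
\]
where $T_j$ is the average of $T(S)$ over all $j$-element subsets of $I$. By the monotonicity of $T$ we have $0\le T_0\le T_1\le\dots\le T_y$.

Let $s=\lceil8\rho y\rceil$, so that $L^2\le s\le y$. For $|U|=s$ we have $\Prob(U\subset S^*)=\prod_{p\mid\mathcal P}(1-s/p)\le\rho^s$. Hence
\[
\Prob(|S^*|\ge s)\le\binom ys\rho^s\le\Big(\frac e8\Big)^s\le e^{-s}\le y^{-2m},
\]
and \eqref{4.6} gives $\E\,T(S^*)\le T_s+\|g\|_\infty^{2m}$.

Now let $S^\circ$ contain each element of $I$ independently with probability $20\rho$. Its expected size is at least $2s$, so $\Prob(|S^\circ|\ge s)\ge1/2$ by Chebyshev's inequality. Its law is also invariant under permutations, and therefore $T_s\le2\E\,T(S^\circ)$. Together with \eqref{4.6} and \eqref{4.8}, this yields
\[
\frac1N\sum_{n=1}^N\|G_{S_n}\|^{2m}\le2y\,\E\|G_{S^\circ}\|^{2m}+2\|g\|_\infty^{2m}.
\]
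We take $2m$-th roots, note that $y^{1/(2m)}\le e^{1/2}$, and apply Lemma \ref{Lemma4.1} with $q=2m$ and $\varrho=20\rho$. This proves \eqref{4.4}.

\emph{Step 3. Return to the primes.} Extend $a$ and $b$ by zero to all integers. Since $g$ is supported on $|h|\le Y$,
\[
\sum_{p,p'}a_pb_{p'}g(p-p')=\frac1Y\sum_{n=1}^N\ \sum_{Y<x\le2Y}\ \sum_{x'\in I}a_{n+x}b_{n+x'}g(x-x').
\]
If $n+x$ is a prime larger than $N^{1/2}$, then $x\in S_n$. The sum over $x$ and $x'$ therefore has modulus at most $\|G_{S_n}\|\pi_n(y)$. By H\"older's inequality, \eqref{4.4} and \eqref{2.6}, the whole expression is
\[
\ll\frac NY\cdot\mathcal E\cdot\frac yL\ll\frac{N\mathcal E}L .
\]
On inserting \eqref{4.3} and $m\ll\ell$ we obtain \eqref{1.5}. This completes the proof of Theorem \ref{Theorem3}.

\section{A cosine polynomial}

We use Weyl's inequality in the following form (see \cite[Proposition 4.3]{GT2}). There is a constant $C_0=C_0(D)\ge1$ such that, if $0<\tau<1/2$, $X$ is a positive integer, and $F$ is a real polynomial whose coefficient of $m^D$ is $\xi$ and whose degree is at most $D$, then
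\begin{equation}\label{5.1}
\Big|\frac1X\sum_{m=1}^Xe(F(m))\Big|\ge\tau\quad\Longrightarrow\quad\|q\xi\|\le\frac{\tau^{-C_0}}{X^D}\ \text{ for some }1\le q\le\tau^{-C_0}.
\end{equation}

\begin{lemma}\label{Lemma5.1}
Let $P$ be intersective of degree $D\ge2$, and let $0<\eta<1/4$. There is an integer $w\ge3$, depending only on $P$ and $\eta$, such that for all large $H$ there is a function
\begin{equation}\label{5.2}
\Phi(\alpha)=\sum_{\substack{1\le r\le H\\ P(r)\ne0}}\kappa_r\cos(2\pi P(r)\alpha),\qquad0\le\kappa_r\ll\frac1H,\qquad\sum_r\kappa_r=1,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] If $\kappa_r\ne0$, then $P(r)$ is divisible by $W=\prod_{p\le w}p$.
\item[(ii)] $\Phi(\alpha)\ge-2\eta$ for every $\alpha$.
\item[(iii)] If $0<\tau<1/2$ and $|\Phi(\alpha)|\ge\tau$, then $\alpha$ is within $O(\tau^{-C_0}H^{-D})$ of a fraction whose denominator is $O(\tau^{-C_0})$ and has no prime factor larger than $w\tau^{-C_0}$.
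\end{enumerate}
The implied constants depend only on $P$ and $\eta$.
\end{lemma}

\begin{proof}
Let $b$ be the modulus of the leading coefficient of $P$, and set
\[
J=\lceil1/\eta\rceil,\qquad Q=\lfloor\eta^{-C_0}\rfloor,\qquad w=\max(3,b,Q).
\]
Define $M_1=W$ and $M_{j+1}=Q!\,bM_j^D$. Each $M_j$ divides the next, and none has a prime factor larger than $w$. Since $P$ is intersective, we can choose a positive integer $r_j$, larger than every real root of $P$, with $M_j\mid P(r_j)$.

Let $H_j=\lfloor\epsilon_jH\rfloor$, where the constants $\epsilon_1>\dots>\epsilon_J>0$ satisfy $\epsilon_j\le1/(2M_j)$ and will be chosen successively below. Put
\[
U_j(\alpha)=\frac1{H_j}\sum_{m=1}^{H_j}e\big(\alpha P(r_j+M_jm)\big),\qquad\Phi=\frac1J\sum_{j=1}^J\operatorname{Re}U_j .
\]
The values of $P$ occurring in $U_j$ are nonzero multiples of $M_j$. For large $H$ their arguments are at most $H$, and their moduli are at most $2b(M_j\epsilon_jH)^D$. This gives \eqref{5.2} and (i).

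If $|U_j(\alpha)|\ge\tau$, then by \eqref{5.1} there are integers $a$ and $q$ with
\begin{equation}\label{5.3}
\Big|\alpha-\frac a{qbM_j^D}\Big|\le\frac{\tau^{-C_0}}{H_j^D},\qquad1\le q\le\tau^{-C_0}.
\end{equation}
Since $|\Phi(\alpha)|\ge\tau$ implies $|U_j(\alpha)|\ge\tau$ for some $j$, we obtain (iii).

For (ii), suppose that $\operatorname{Re}U_j(\alpha)<-\eta$, and let $i>j$. Then \eqref{5.3} holds with $\tau=\eta$, and its denominator $qbM_j^D$ divides $M_i$. Every value $P(r)$ occurring in $U_i$ therefore satisfies
\[
\|\alpha P(r)\|\le\eta^{-C_0}H_j^{-D}\cdot2b(M_i\epsilon_iH)^D\le\frac16,
\]
provided $\epsilon_i$ has been chosen small enough in terms of $\epsilon_{i-1}$, $P$ and $\eta$. Thus $\operatorname{Re}U_i(\alpha)\ge1/2$ for all $i>j$. It follows that for each $\alpha$ at most one index $j$ has $\operatorname{Re}U_j(\alpha)<-\eta$. Hence $\Phi(\alpha)\ge-\eta-1/J\ge-2\eta$.
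\end{proof}

\section{Polynomial differences}

We now prove Theorem \ref{Theorem1}. After discarding the primes up to $N^{1/2}$, we may assume that $A\subset(N^{1/2},N]$ and $|A|\ge\delta N/(2L)$. Let $\sigma$ be the measure \eqref{3.1}. Let $\eta$ be a small constant, to be chosen in terms of $D$ and $\delta$, and take $w$ and $\Phi$ from Lemma \ref{Lemma5.1}. Implied constants in this section may depend on $P$ and $\eta$, but not on the constant $C\ge1$ in \eqref{1.2}.

By \eqref{3.2} and \eqref{5.2},
\begin{equation}\label{6.1}
\int\Phi\,d\sigma\ll\frac{L^2}{HN}\,\mathcal S_P(A,H),
\end{equation}
so it is enough to bound this integral below by a positive constant. We set
\begin{equation}\label{6.2}
\tau_0=\ell^{-4},\qquad\Psi=\max\big(-\tau_0,\min(\tau_0,\Phi)\big),
\end{equation}
and treat $\Phi-\Psi$ and $\Psi$ separately.

\emph{The large values.} Let $\tau_0\le\tau<1/2$. Since $H^D\ge L^2$, the distance in Lemma \ref{Lemma5.1}(iii) is $O(\ell^{4C_0}L^{-2})$, and the denominator there is $O(\ell^{4C_0})$. For large $N$, the set where $|\Phi|\ge\tau$ is therefore contained in $\mathfrak M(w\tau^{-C_0})$. Theorem \ref{Theorem3.1} gives
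\begin{equation}\label{6.3}
\sigma\{\alpha:|\Phi(\alpha)|\ge\tau\}\le C_1\log(w\tau^{-C_0}),
\end{equation}
where $C_1$ is an absolute constant.

By Lemma \ref{Lemma5.1}(i) we have $\Phi\ge1/2$ on the set $\mathfrak N$ of Lemma \ref{Lemma3.2}, and so $\Phi-\Psi\ge1/4$ there. By Lemma \ref{Lemma5.1}(ii), the negative part of $\Phi-\Psi$ equals $\int_{\tau_0}^{2\eta}[\Phi<-\tau]\,d\tau$. Using \eqref{3.6} and \eqref{6.3}, we obtain
\[
\begin{split}
\int(\Phi-\Psi)\,d\sigma&\ge\frac{\delta^2}{320}\log w-C_1\int_0^{2\eta}\log(w\tau^{-C_0})\,d\tau\\
&\ge\Big(\frac{\delta^2}{320}-C_2\,\eta\log\frac1\eta\Big)\log w,
\end{split}
\]
where $C_2$ depends only on $D$. We now fix $\eta$ so that $C_2\eta\log(1/\eta)\le\delta^2/640$. Since $w\ge3$, this gives
\begin{equation}\label{6.4}
\int(\Phi-\Psi)\,d\sigma\ge\frac{\delta^2}{640}.
\end{equation}

\emph{The small values.} The polynomial $P$ takes each value at most $D$ times. By \eqref{5.2}, the Fourier coefficients of $\Phi$ are therefore nonnegative, are $O(1/H)$, and have sum $1$. Hence
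\begin{equation}\label{6.5}
\int_0^1\Psi^2\,d\alpha\le\int_0^1\Phi^2\,d\alpha\ll\frac1H .
\end{equation}
The function $\Phi-\Psi$ has modulus at most $1$ and vanishes unless $|\Phi|>\tau_0$. By Lemma \ref{Lemma5.1}(iii), the latter set has Lebesgue measure $\ll\tau_0^{-3C_0}H^{-D}\ll1/H$. The Fourier coefficients $\Psi_h=\int_0^1\Psi(\alpha)e(-h\alpha)\,d\alpha$ thus satisfy
\begin{equation}\label{6.6}
\Psi_h\ll1/H .
\end{equation}
They are real and even in $h$, because $\Psi$ is real and even.

Let $Z=\lfloor L^{2D+3}\rfloor$ and $g(h)=\max(0,1-|h|/Z)\Psi_h$. Then $\widehat g$ is the convolution of $\Psi$ with the Fej\'er kernel. From \eqref{6.2}, \eqref{6.5} and \eqref{6.6} we have
\begin{equation}\label{6.7}
\|\widehat g\|_\infty\le\ell^{-4},\qquad\|g\|_2\ll H^{-1/2},\qquad\|g\|_\infty\ll H^{-1}.
\end{equation}
Both $\Phi$ and $\Psi$ have Lipschitz constant $O(H^D)=O(L^{2D})$, and so
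\[
\|\Psi-\widehat g\|_\infty\ll L^{2D}\,\frac{\log Z}Z\ll L^{-2}.
\]
The total mass of $\sigma$ is $O(L)$. By \eqref{3.2}, \eqref{6.7} and Theorem \ref{Theorem3} with $B=2D+3$,
\begin{equation}\label{6.8}
\begin{split}
\int\Psi\,d\sigma&=\frac{L^2}N\sum_{p,p'\in A}g(p-p')+O\Big(\frac1L\Big)\\
&\ll\frac1\ell+\ell^2\Big(\frac LH\Big)^{1/2}+\frac{\ell L}H\ll\frac1\ell+C^{-1/2}.
\end{split}
\end{equation}

We choose $C$ so large that, for large $N$, the integral in \eqref{6.8} has modulus at most $\delta^2/1280$. Then \eqref{6.4} gives $\int\Phi\,d\sigma\ge\delta^2/1280$, and Theorem \ref{Theorem1} follows from \eqref{6.1}.

\section{The least prime value}

It remains to prove Theorem \ref{Theorem2}. Let $C$ be the constant of Theorem \ref{Theorem1} for $\delta=\epsilon/2$, and let $H=CL\ell^4$. The set $A$ of primes $p\le N$ with $r_P(p)>H$ has $\mathcal S_P(A,H)=0$. Hence $|A|<\epsilon\pi(N)/2$ for large $N$.

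For the lower bound we use the standard sieve estimate \cite[Theorem 3.11]{HR}
\[
\#\{p\le N:p+h\text{ is prime}\}\ll\frac N{L^2}\sum_{d\mid h}\frac{\mu^2(d)}d,
\]
which holds uniformly for $h\ne0$. We sum it over $h=P(r)\ne0$ with $1\le r\le X$, where $X\ge1$. For squarefree $d$, the polynomial $P$ has $O_P(D^{\omega(d)})$ roots modulo $d$. The divisors $d\le X$ therefore contribute $\ll_PX\sum_dD^{\omega(d)}d^{-2}\ll_PX$ to the double sum over $r$ and $d$. Each $P(r)$ has $O_P(X^{1/2})$ divisors, so the divisors $d>X$ contribute $O_P(X^{1/2})$. Thus
\begin{equation}\label{7.1}
\#\{(p,r):p\le N,\ 1\le r\le X,\ P(r)\ne0,\ p+P(r)\text{ is prime}\}\ll_P\frac{XN}{L^2}.
\end{equation}
Take $X=cL$, with $c$ small in terms of $P$ and $\epsilon$. Then at most $\epsilon\pi(N)/2$ primes $p\le N$ have $r_P(p)\le cL$, which completes the proof of Theorem \ref{Theorem2}.

\end{document}
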